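\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\rv}{\rho^\vee}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Toda theories: cones, cusps and Selberg zeta values]
{The semi-classical limit of Toda theories: cones, cusps and Selberg zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

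\begin{abstract}
A Toda conformal field theory attaches a random field on a Riemann surface to a complex simple Lie algebra $\fg$ and a coupling constant $\gamma$. Liouville theory is the case $\fg=\mathfrak{sl}_2$. We find the asymptotics as $\gamma\to0$ of the probabilistic correlation functions, up to a factor $1+o(1)$, for every $\fg$ and in every genus.

For conical insertions the field concentrates on the solution of the Toda system. Our main result concerns parabolic insertions, whose weights lie at the edge of the Seiberg bounds. The limit is then the complete hyperbolic metric of the punctured surface. The exponential rate is the Zograf--Takhtajan action, and the one-loop term is a product of values of the Selberg zeta function at the degrees of $\fg$. In rank one this establishes the Polyakov--Takhtajan asymptotics for surfaces with cusps.
\end{abstract}
\maketitle

\section{Introduction}

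\subsection{Toda theories: classical and quantum}
Let $\fg$ be a complex simple Lie algebra of rank $r$. Its root system lies in a Euclidean space $\fa$ and has simple roots $e_1,\dots,e_r$. Define $\rho,\rv\in\fa$, positive numbers $a_i$ and a constant $\kappa$ by
\[
\ps{\rho,e_i}=\tfrac12|e_i|^2,\qquad \ps{\rv,e_i}=1,\qquad 2\rv=\sum_i a_ie_i,\qquad \kappa=4|\rv|^2=2\sum_ia_i .
\]
We write $2=d_1\le\dots\le d_r$ for the degrees of $\fg$ (its exponents plus one) and $N=\sum_j(d_j-1)$ for the number of positive roots. Throughout, $(\Sigma,g)$ is a closed connected oriented Riemannian surface with Gaussian curvature $K_g$, and $z_1,\dots,z_n$ are distinct points of $\Sigma$.

\subsubsection{The Toda system and hyperbolic geometry}
The classical problem is to find $u:\Sigma\to\fa$ such that
\begin{equation}\label{eq:toda}
\Delta_gu=2K_g\rv+\sum_{i=1}^ra_ie_i\,e^{\ps{e_i,u}}-2\pi\sum_{k=1}^n\beta_k\delta_{z_k}.
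\end{equation}
We call the weights $\beta_k\in\fa$ \emph{conical} if
\begin{equation}\label{eq:conical}
\ps{\beta_k,e_i}<2\ \text{ for all }i,k,\qquad\text{and}\qquad\sum_k\beta_k-2\chi(\Sigma)\rv\in\sum_i\R_{>0}\,e_i .
\end{equation}
For such weights $u$ is obtained by minimizing a convex functional.

The \emph{parabolic} weight $\beta_k=2\rv$ saturates the first family of inequalities. Suppose that $\Sigma^\circ=\Sigma\setminus\{z_1,\dots,z_n\}$ has Euler characteristic $\chi=\chi(\Sigma)-n<0$. Let $h=e^{2\sigma}g$ be its complete metric of curvature $-1$, which has a cusp at each $z_k$. Then $u=2\sigma\rv$ solves \eqref{eq:toda} with parabolic weights. Two classical quantities are attached to $h$. The first is, up to normalization, the action of Zograf and Takhtajan~\cite{ZT}:
\begin{equation}\label{eq:ZT}
S=\lim_{\eps\to0}\Big(\frac1{4\pi}\int_{\Sigma\setminus\bigcup_kB_g(z_k,\eps)}\big(|\nabla\sigma|^2+2K_g\sigma\big)\dd v_g+\frac n2\log\eps+n\log|\log\eps|\Big).
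\end{equation}
The second is the Selberg zeta function
\[
Z(s)=\prod_{\ell}\prod_{j\ge0}\big(1-e^{-(s+j)\ell}\big),\qquad s>1,
\]
where $\ell$ runs over the lengths of the oriented primitive closed geodesics of $h$. Its continuation has a simple zero at $s=1$, see~\cite{Iw}.

\subsubsection{Toda conformal field theories}
Let $\gamma>0$ be small and set $Q=\gamma\rho+\frac2\gamma\rv$. The correlation functions with weights $\alpha_k\in\fa$ are formally
\begin{multline}\label{eq:path}
\Big\langle F(\Phi)\prod_kV_{\alpha_k}(z_k)\Big\rangle=\int F(\Phi)\prod_ke^{\ps{\alpha_k,\Phi(z_k)}}\\
\times\exp\Big(-\frac1{4\pi}\int_\Sigma\Big(|\nabla\Phi|^2+2K_g\ps{Q,\Phi}+\frac2{\gamma^2}\sum_ia_ie^{\gamma\ps{e_i,\Phi}}\Big)\dd v_g\Big)D\Phi .
\end{multline}
Any other choice of positive cosmological constants reduces to this one by translating $\Phi$. Liouville theory corresponds to $\fa=\R$ and $e_1=1$, so that $Q=\frac\gamma2+\frac2\gamma$.

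The integral \eqref{eq:path} was given a probabilistic meaning in \cite{DKRV,GRV} for Liouville theory and in \cite{CRV,CH} for general $\fg$. We recall the definition in Section~\ref{sec:limit}. We always omit the partition function of the free field, which does not depend on $\gamma$ or on the insertions.

\subsubsection{From the path integral to the Selberg zeta function}
Polyakov predicted that as $\gamma\to0$ the Liouville correlation functions of punctures are governed by the metric $h$. This led him to a formula for the accessory parameters of Fuchsian uniformization, which was proved by classical methods in~\cite{ZT}. Takhtajan~\cite{Ta} expanded the path integral formally around $h$ and found the one-loop term $Z(2)^{-1/2}$; see \cite{TT} for compact surfaces. For Toda theories, the limit with weights of order $1/\gamma$ is discussed at the physics level by Fateev and Litvinov~\cite{FL}. See also \cite{DE} for a semi-classical study of the poles of Toda correlation functions.

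The rigorous results known to us concern Liouville theory without cusps. Lacoin, Rhodes and Vargas~\cite{LRV} obtained the semi-classical limit on the sphere with conical singularities. Cercl\'e~\cite{Ce} treated compact surfaces with boundary, conical points and corners, and Fan and Tu~\cite{FT} treated unit-area quantum disks.

Cusps bring a difficulty that is absent from these works. In the cylinder coordinate $t$ of a cusp, the classical value of $\gamma\Phi$ is $-2\rv\log t$, while its fluctuations have size $\gamma\sqrt t$. The Gaussian approximation therefore fails for $t\gtrsim\gamma^{-2}$, however small $\gamma$ is, and this region contributes to the asymptotics.

\subsection{Main results}

\subsubsection{Conical insertions}
Our first statement extends the theorem of \cite{LRV} to all simple Lie algebras. The solution $u$ and its action $S_\beta$ are defined in Proposition~\ref{prop:classical}.

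\begin{theorem}\label{thm:cone}
Assume \eqref{eq:conical}. For every bounded measurable $F$, as $\gamma\to0$,
\[
\Big\langle F\Big(\Phi-\frac u\gamma\Big)\prod_kV_{\beta_k/\gamma}(z_k)\Big\rangle=\exp\Big(-\frac{S_\beta}{\gamma^2}-\frac1{2\pi}\int_\Sigma K_g\ps{\rho,u}\dd v_g\Big)\Big(\mathcal Z_u\,\E[F(\Theta_u)]+o(1)\Big).
\]
Here $\mathcal Z_u\in(0,\infty)$ is the Gaussian integral \eqref{eq:Zu}, and $\Theta_u$ is the centered Gaussian field with covariance $2\pi\big(-\Delta_g+\sum_ia_ie^{\ps{e_i,u}}e_i\otimes e_i\big)^{-1}$.
\end{theorem}

\subsubsection{Parabolic insertions}
We now take weights $\alpha_k=Q-\gamma\lambda_k$ with $\lambda_k$ in the open Weyl chamber $\mathcal C=\{\lambda:\ps{\lambda,e_i}>0\text{ for all }i\}$. Let $\gamma_E$ be Euler's constant and set
\[
\mathsf a=\exp\Big(\frac12\sum_j\int_1^{d_j}(2s-1)\Big(\frac{\Gamma'(s)}{\Gamma(s)}+\gamma_E-\log2\Big)\dd s\Big),\quad
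\mathsf b=\prod_j\Big(\frac{(4\pi)^{d_j-1}\Gamma(d_j-\frac12)}{\sqrt\pi}\Big)^{\frac12}.
\]
The far end of a cusp contributes a positive constant $\mathsf c(\lambda)$, defined in Proposition~\ref{prop:wave}. It depends only on $\lambda$ and on the root system.

\begin{theorem}\label{thm:cusp}
Assume that $n\ge1$ and $\chi<0$. As $\gamma\to0$, uniformly for $\lambda_1,\dots,\lambda_n$ in any bounded subset of $\mathcal C$,
\begin{multline}\label{eq:main}
\Big\langle\prod_kV_{Q-\gamma\lambda_k}(z_k)\Big\rangle\sim e^{-|Q|^2S}\ \prod_{j=1}^r\Big(\frac{2\pi\,Z'(1)}{|\chi|\,Z(d_j)}\Big)^{\frac12}\\
\times\Big(\mathsf a\,e^{-\frac\kappa{2\gamma^2}}\Big)^{|\chi|}\ \prod_{k=1}^n\Big(\mathsf b\,\mathsf c(\lambda_k)\,\gamma^{N-4\ps{\lambda_k,\rv}}\Big).
\end{multline}
Under the normalized measure, the field $\Phi-\frac2\gamma\sigma\rv$, tested against smooth functions with compact support in $\Sigma^\circ$, converges in law to a centered Gaussian field. In a suitable orthonormal basis of $\fa$ its coordinates are independent, with covariances $2\pi(-\Delta_h+d_j(d_j-1))^{-1}$.
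\end{theorem}

The second line of \eqref{eq:main} depends on the surface only through its topology. The factors $Z'(1)$ appear because we omit the free partition function.

\subsubsection{The puncture operator of Liouville theory}
In Liouville theory the insertion $V_Q$ vanishes and has to be renormalized~\cite{DKRV2}. Since \eqref{eq:main} is uniform up to the walls of $\mathcal C$, we may let $\alpha_k\to Q$ before $\gamma\to0$.

\begin{corollary}\label{cor:liouville}
In Liouville theory, the lower and upper limits of
\[
\prod_k(Q-\alpha_k)^{-1}\Big\langle\prod_kV_{\alpha_k}(z_k)\Big\rangle\qquad\text{as }\alpha_1,\dots,\alpha_n\uparrow Q
\]
are both equivalent, as $\gamma\to0$, to
\[
(2\pi)^n\Big(\frac{e^{1+\gamma_E-2/\gamma^2}}{\sqrt{8\pi}}\Big)^{|\chi|}e^{-Q^2S}\Big(\frac{2\pi\,Z'(1)}{|\chi|\,Z(2)}\Big)^{\frac12}.
\]
\end{corollary}

As in \cite{LRV,Ce}, the proofs translate the field by the classical solution and expand the chaos to second order. We obtain the required exponential moments from an inequality of Paouris and Valettas~\cite{PV} for convex functions of Gaussian vectors. In a cusp we separate the circle averages from the rest of the field, as in \cite{DKRV2}. We do not expand these averages, but integrate them exactly using the wave function of the quantum Toda chain. We do not treat configurations that mix conical and parabolic insertions.

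\section{The classical theory}\label{sec:classical}

\subsection{The mass matrix}
The Hessian at $0$ of the potential $U(x)=\sum_ia_ie^{\ps{e_i,x}}$ is $M=\sum_ia_ie_i\otimes e_i$. Note that $\tr M=4\ps{\rho,\rv}$, so that
\begin{equation}\label{eq:Qsq}
|Q|^2=\frac{\kappa}{\gamma^2}+\tr M+O(\gamma^2).
\end{equation}
We recall why the degrees of $\fg$ give the spectrum of $M$.

\begin{lemma}\label{lem:mass}
The eigenvalues of $M$ are $d_j(d_j-1)$, $1\le j\le r$.
\end{lemma}
\begin{proof}
Let $x_i,y_i$ be Chevalley generators, with $[x_i,y_i]=2e_i/|e_i|^2$. Then $x=\sum_ix_i$, $y=\frac12\sum_ia_i|e_i|^2y_i$ and $[x,y]=2\rv$ form a principal $\mathfrak{sl}_2$-triple, and $[y,[x,v]]=Mv$ for $v\in\fa$. By Kostant's theorem~\cite{Ko}, $\fg$ is a sum of irreducible modules of dimensions $2d_j-1$ under this triple, and their zero weight lines span the Cartan subalgebra. On the $j$-th line, $\operatorname{ad}y\operatorname{ad}x$ acts by $d_j(d_j-1)$.
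\end{proof}

We let $A$ be the positive symmetric operator with $A^2+A=M$. Its eigenvalues are $d_j-1$, and $\tr A=N$.

\subsection{Conical singularities and the Toda action}
Let $G$ be the Green function of $g$. It has zero mean, satisfies $-\Delta_gG(\cdot,y)=2\pi(\delta_y-1/v_g(\Sigma))$, and $G(x,y)=-\log\dist_g(x,y)+W(y)+o(1)$ near the diagonal. Given vectors $\alpha_k$ and $Q$ in $\fa$, form the source
\begin{equation}\label{eq:J}
J=\sum_k\alpha_k\delta_{z_k}-\frac1{2\pi}QK_g\,\dd v_g .
\end{equation}
We say that $\psi$ is \emph{admissible} for $J$ if $\psi=GJ+f$ with $f\in H^1(\Sigma;\fa)$ continuous. Its regularized energy is
\begin{multline}\label{eq:I}
I_J(\psi)=\lim_{\eps\to0}\Big(\frac1{4\pi}\int_{\Sigma\setminus\bigcup_kB_g(z_k,\eps)}\big(|\nabla\psi|^2+2K_g\ps{Q,\psi}\big)\dd v_g\\
-\sum_k\Big(\ps{\alpha_k,\psi_\eps(z_k)}+\frac{|\alpha_k|^2}2\log\eps\Big)\Big),
\end{multline}
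where $\psi_\eps(z_k)$ is the average of $\psi$ over $\partial B_g(z_k,\eps)$. Green's formula shows that the limit exists. It also gives $-2I_J(GJ)=\iint G\,\ps{\dd J,\dd J}$, with $G(z_k,z_k)$ replaced by $W(z_k)$, and
\begin{equation}\label{eq:Ishift}
I_J(GJ+f)=I_J(GJ)+\frac1{4\pi}\int_\Sigma|\nabla f|^2\dd v_g-\ps{J(\Sigma),\bar f},
\end{equation}
where $\bar f$ is the mean of $f$.

\begin{proposition}\label{prop:classical}
Assume \eqref{eq:conical}, and let $J_0$ be the source \eqref{eq:J} with $(\alpha_k,Q)$ replaced by $(\beta_k,2\rv)$. Then \eqref{eq:toda} has a unique solution $u$ that is admissible for $J_0$. The functions $e^{\ps{e_i,u}}$ belong to $L^p$ for some $p>1$. We set $S_\beta=I_{J_0}(u)+\frac1{2\pi}\int_\Sigma U(u)\dd v_g$.
\end{proposition}
\begin{proof}
By the first condition in \eqref{eq:conical}, $e^{\ps{e_i,GJ_0}}\in L^p$ for some $p>1$. The Moser--Trudinger inequality then shows that
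\[
f\mapsto\frac1{4\pi}\int|\nabla f|^2\dd v_g-\ps{J_0(\Sigma),\bar f}+\frac1{2\pi}\int U(GJ_0+f)\dd v_g
\]
is finite and differentiable on $H^1$. This functional is strictly convex. By Jensen's inequality its last integral is at least $v_g(\Sigma)U(\bar f)$. Since $J_0(\Sigma)$ is a combination of the $e_i$ with positive coefficients, the functional is coercive. It thus has exactly one critical point, and its Euler--Lagrange equation is \eqref{eq:toda}. The critical point lies in $W^{2,p}$ for some $p>1$, so it is continuous.
\end{proof}

\subsection{Cusps and the Zograf--Takhtajan action}\label{subsec:cusps}
Near $z_k$ there is a holomorphic coordinate $\zeta=e^{-t+i\theta}$ in which $h=(\dd t^2+\dd\theta^2)/t^2$. The regions $\{t>2\pi\}$ are embedded and pairwise disjoint. Fix $T>2\pi$, let $C_k=\{t>T\}$ be the $k$-th cusp, and let $\Sigma_T=\Sigma^\circ\setminus\bigcup_kC_k$. This core has hyperbolic area $2\pi(|\chi|-n/T)$.

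Let $\hat g=e^{2\hat\sigma}g$ be equal to $h$ on $\Sigma_T$ and to the flat metric $(\dd t^2+\dd\theta^2)/T^2$ on each $C_k$. Thus $\hat\sigma=\sigma+\log(t/T)$ on $C_k$.

\begin{lemma}\label{lem:cuspaction}
Let $J$ be the source \eqref{eq:J} with $\alpha_k=Q-\gamma\lambda_k$, where the $\lambda_k$ are bounded. Then $\psi=Q\hat\sigma-\gamma\sum_k\lambda_k(t-T)\mathbf 1_{C_k}$ is admissible for $J$. If $\varpi_k$ is the uniform probability measure on $\partial C_k$, then
\begin{align}
J+\frac1{2\pi}\Delta_g\psi&=\frac Q{2\pi}\mathbf 1_{\Sigma_T}\dd v_h+\sum_k\Big(\frac QT-\gamma\lambda_k\Big)\varpi_k,\label{eq:newsource}\\
I_J(\psi)&=|Q|^2\Big(S-\frac n{2T}\Big)-2\sum_k\ps{\lambda_k,\rv}\log T+O(\gamma^2).\label{eq:cuspI}
\end{align}
\end{lemma}
\begin{proof}
On $C_k$ write $g=e^{2\omega}|\dd\zeta|^2$, so that $\hat\sigma=t-\log T-\omega$. It follows that $\psi-GJ$ is Lipschitz. We have $\Delta_g\hat\sigma=K_g+e^{2\sigma}$ in the core and $\Delta_g\hat\sigma=K_g$ in $C_k$, while $\partial_t\hat\sigma$ jumps by $1/T$ across $\partial C_k$. This gives \eqref{eq:newsource}.

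In \eqref{eq:I} we may replace the geodesic circle around $z_k$ by $\{t=R\}$, where $\log\eps=\omega(z_k)-R$. If $\eta$ is a function of $t$ with $\eta(T)=0$, Green's formula gives
\[
\frac1{2\pi}\int_{T<t<R}(\nabla\hat\sigma\cdot\nabla\eta+K_g\eta)\dd v_g=\eta(R)\big(1+O(e^{-R})\big).
\]
Take $\eta=\log(t/T)$. Then replacing $\sigma$ by $\hat\sigma$ increases the integral term of \eqref{eq:ZT} by $\log(R/T)-\frac1{2T}+o(1)$ for each cusp. Moreover $\hat\sigma_\eps(z_k)=-\log\eps-\log T+o(1)$. Hence the limit \eqref{eq:ZT} exists, and the coefficient of $|Q|^2$ in $I_J(\psi)$ is $S-\frac n{2T}$.

Take next $\eta=t-T$. The coefficient of $\ps{Q,\gamma\lambda_k}$ is the limit of
\[
-(R-T)+\big(\hat\sigma_\eps(z_k)+R-T\big)+\log\eps,
\]
which is $-\log T$. Finally, the coefficient of $|\gamma\lambda_k|^2$ is the constant $\frac12(T-\omega(z_k))$.
\end{proof}

\section{The zero mode in a cusp}\label{sec:zero}
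This section is one-dimensional: it describes the circle averages of the field along a cusp. The vector $\lambda$ ranges over a bounded subset of $\mathcal C$, and all constants and limits are uniform in $\lambda$.

We use Pr\'ekopa's theorem~\cite{Pr}, which states that marginals of log-concave functions are log-concave. It applies to our Gaussian integrals by finite-dimensional approximation. We also use the following fact.

\begin{lemma}\label{lem:logconcave}
Suppose that positive log-concave functions $f_j$ on a Euclidean space converge almost everywhere to a positive continuous function $f$. Then the convergence is locally uniform. If all these functions are $C^1$, then $\nabla\log f_j\to\nabla\log f$ locally uniformly. If $f$ is integrable, then $f_j(x)\le Ce^{-c|x|}$ for all large $j$.
\end{lemma}
\begin{proof}
The first two assertions are \cite[Theorems 10.8 and 25.7]{Ro}. For the last one, choose a sphere centered at $0$ on which $f\le f(0)/3$. For large $j$ we have $f_j\le f_j(0)/2$ on this sphere, and log-concavity along rays gives the bound.
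\end{proof}

\subsection{The wave function}
Let $B$ be a standard Brownian motion in $\fa$, and define
\[
\Psi_\lambda(x)=\E\exp\Big(-\int_0^\infty U(x+B_s-\lambda s)\dd s\Big),\qquad k_\lambda(x)=e^{-\ps{\lambda,x}}\Psi_\lambda(x).
\]
Baudoin and O'Connell~\cite{BO} identified $k_\lambda$ as a class-one Whittaker function, but we only need elementary properties. It is positive because $\lambda\in\mathcal C$, and log-concave by Pr\'ekopa's theorem. By the Feynman--Kac formula it is a smooth solution of
\begin{equation}\label{eq:schr}
\tfrac12\Delta k_\lambda=\big(U+\tfrac12|\lambda|^2\big)k_\lambda .
\end{equation}
Harnack's inequality and the interior gradient estimate, applied on the ball of radius $(1+U(x))^{-1/2}$ around $x$, give
\begin{equation}\label{eq:grad}
|\nabla\log k_\lambda|\le C\big(1+\sqrt U\big).
\end{equation}

The classical motion in a cusp is $q(s)=-2\rv\log s$. It satisfies $q''=\nabla U(q)$ and $U(x+q(s))=s^{-2}U(x)$. We study $k_\lambda$ near this trajectory by means of
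\begin{equation}\label{eq:fs}
f_s(\eta)=s^{-\frac N2}\exp\Big(\frac\kappa s-\frac{|\lambda|^2s}2+\frac{2\ps{\rv,\eta}}{\sqrt s}\Big)\,k_\lambda\big(q(s)+\sqrt s\,\eta\big).
\end{equation}

\begin{proposition}\label{prop:wave}
There is a constant $\mathsf c(\lambda)>0$ such that, as $s\to0$,
\[
f_s(\eta)/\mathsf c(\lambda)\longrightarrow\phi(\eta):=e^{-\frac12\ps{\eta,A\eta}}\qquad\text{locally uniformly in }\eta .
\]
\end{proposition}
\begin{proof}
A direct computation from \eqref{eq:schr} gives $s\,\partial_sf_s=H_sf_s$, where
\[
H_s=-\frac12\Delta+\frac12\eta\cdot\nabla+V_s-\frac N2,\qquad V_s(\eta)=\frac1s\sum_ia_i\Big(e^{\sqrt s\ps{e_i,\eta}}-1-\sqrt s\ps{e_i,\eta}\Big).
\]
Put $V_0(\eta)=\frac12\ps{\eta,M\eta}$. Then $V_s\ge0$, and $|V_s-V_0|\le C\sqrt s\,e^{C|\eta|}$ for $s\le1$. We work in the $L^2$ space of the standard Gaussian measure on $\fa$. By log-concavity, \eqref{eq:schr} and \eqref{eq:grad}, the functions $f_s$, $\nabla f_s$ and $\Delta f_s$ grow at most exponentially. This justifies the integrations by parts below. The same facts show that
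\begin{equation}\label{eq:f1}
\|f_1\|\le Ck_\lambda(0),\qquad f_1\ge c\,k_\lambda(0)\ \text{ on the unit ball.}
\end{equation}

\emph{A spectral bound.} The Gaussian Sobolev space $H^1$ embeds compactly in $L^2$, so each $H_s$ has discrete spectrum. Since $A^2+A=M$ and $\tr A=N$, we have $H_0\phi=0$. As $\phi>0$, zero is the lowest eigenvalue of $H_0$ and it is simple.

By the compact embedding and Fatou's lemma, the lower limit as $s\to0$ of the second eigenvalue of $H_s$ is at least that of $H_0$. Also $\|H_s\phi\|\le C\sqrt s$. So the lowest eigenvalue of $H_s$ is $O(\sqrt s)$, and its normalized eigenfunction is within $O(\sqrt s)$ of $\phi/\|\phi\|$. Writing $f^\perp$ for the component of $f$ orthogonal to $\phi$, we obtain
\[
(f,H_sf)\ge c\|f^\perp\|^2-C\sqrt s\,\|f\|^2 .
\]
After enlarging $C$ this holds for all $s\le1$, because $H_s\ge-N/2$.

\emph{Convergence.} Set $s=e^{-\tau}$, $y=\|f_s\|^2$ and $p=(f_s,\phi)/\|\phi\|$. Their derivatives in $\tau$ satisfy
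\[
y'\le-2c\,(y-p^2)+Ce^{-\tau/2}y,\qquad |p'|\le Ce^{-\tau/2}\sqrt y .
\]
Hence $y\le C\|f_1\|^2$, the function $p$ converges, and
\[
(y-p^2)'\le-2c\,(y-p^2)+Ce^{-\tau/2}\|f_1\|^2 .
\]
Therefore $\|f_s-\mathsf c(\lambda)\phi\|\le Cs^{c'}k_\lambda(0)$ for some $\mathsf c(\lambda)\ge0$ and $c'>0$.

\emph{Positivity.} The ratio $v=f_s/\phi$ solves $\partial_\tau v=\mathcal Lv-(V_s-V_0)v$, where $\mathcal L=\frac12\Delta-\ps{(A+\frac12)\eta,\nabla}$. Let $\nu$ be the invariant probability measure of $\mathcal L$, which has density $\phi^2/\|\phi\|^2$ with respect to the Gaussian measure. Let $(\eta_b)_{b\ge0}$ be the stationary diffusion generated by $\mathcal L$. A positive local martingale is a supermartingale, so
\[
\int\frac{f_s}\phi\,\dd\nu\ge\E\Big[\frac{f_1}\phi(\eta_\tau)\exp\Big(-\int_0^\tau|V_{e^{b-\tau}}-V_0|(\eta_b)\,\dd b\Big)\Big].
\]
The integral in the exponential has bounded expectation. By Markov's inequality, with probability bounded from below it is at most a large constant and $|\eta_\tau|\le1$. By \eqref{eq:f1}, the right side is then at least $c\,k_\lambda(0)$. The left side tends to $\mathsf c(\lambda)$, so $\mathsf c(\lambda)\ge c\,k_\lambda(0)$.

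Thus $f_s/\mathsf c(\lambda)\to\phi$ in $L^2$, uniformly in $\lambda$. We conclude by applying Lemma~\ref{lem:logconcave} along sequences $(s,\lambda)$.
\end{proof}

\subsection{The conditioned process}
Fix $x\in\fa$. For $t\ge T$ set
\begin{equation}\label{eq:m}
\xi_t=x+B_{t-T}-\gamma\lambda(t-T)+\frac{q(T)-q(t)}\gamma,\qquad m_i(t)=\frac{a_i}{t^2}e^{\gamma\ps{e_i,\xi_t}},
\end{equation}
and $m=\sum_im_i$. Integrals of these functions are taken over $[T,\infty)$ unless stated otherwise. By Brownian scaling, for every $\eps>0$,
\begin{equation}\label{eq:Psieps}
\Psi^\eps:=\E\,e^{-\eps\gamma^{-2}\int m}=\Psi_\lambda\big(q(\gamma^2T)+\gamma x+\rv\log\eps\big).
\end{equation}
Let $\PP^\eps$ be the probability measure with density $e^{-\eps\gamma^{-2}\int m}/\Psi^\eps$. By the Markov property it is a Doob transform. Under $\PP^\eps$, the process $\mathcal X_t=q(t)+\gamma\xi_t$ has generator
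\begin{equation}\label{eq:doob}
\frac{\gamma^2}2\Delta+\gamma^2\,\nabla\log k_\lambda\big(\,\cdot+q(\gamma^2)+\rv\log\eps\big)\cdot\nabla .
\end{equation}

\begin{lemma}\label{lem:process}
Under $\PP^1$, as $\gamma\to0$, the process $\xi$ converges in law, for the topology of locally uniform convergence, to the solution of
\begin{equation}\label{eq:OU}
\dd\xi_t=\dd B_t-A\xi_t\,\frac{\dd t}t,\qquad\xi_T=x .
\end{equation}
Moreover $\int|m_i-a_it^{-2}|\to0$ in probability, and $\E^1e^{p\int m}$ stays bounded for each $p\in\R$.
\end{lemma}
\begin{proof}
By \eqref{eq:doob} and \eqref{eq:fs}, the drift of $\xi$ is $t^{-1/2}\nabla\log f_{\gamma^2t}(\xi/\sqrt t)$. By Proposition~\ref{prop:wave} and Lemma~\ref{lem:logconcave}, it converges locally uniformly to $-A\xi/t$. Gronwall's lemma gives the first claim. In particular $m_i(t)\to a_it^{-2}$ locally uniformly, in probability.

By \eqref{eq:Psieps} and Proposition~\ref{prop:wave}, for every real $p$,
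\[
\E^1e^{p\int m}=\Psi^{1-p\gamma^2}/\Psi^1\longrightarrow e^{p\kappa/(2T)}.
\]
So $\int m$ converges in probability to $\kappa/(2T)=\sum_i\int a_it^{-2}$. No mass escapes to infinity, and the convergence of the $m_i$ holds in $L^1$.
\end{proof}

The expansion of the chaos will only be usable where the $m_i$ are bounded. The next estimate controls the remaining paths. Its right sides are proportional to $\Psi^1$, which is what makes our results uniform near the walls of $\mathcal C$.

\begin{lemma}\label{lem:cap}
Let $m^L=\sum_i\min(m_i,L)$ and $\mathcal B=\{\sup_{i,t}m_i(t)\ge L^2\}$. There is $C$ such that, for all large $L$ and all small $\gamma$,
\[
\E\big[e^{-\frac1{2\gamma^2}\int m^L}\mathbf 1_{\mathcal B}\big]\le e^{-\sqrt L/\gamma^2}\,\Psi^1,\qquad\E\big[e^{-\frac1{2\gamma^2}\int m^L}\big]\le L^{C/\gamma^2}\,\Psi^1 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:grad} and \eqref{eq:Psieps}, we have $\Psi^\eps\le\eps^{-C/\gamma^2}\Psi^1$ for $\eps\le1$. Outside $\mathcal B$ we have $m^L\ge m/L$. So the second bound follows from the first.

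For $j\ge0$ let $\mathcal B_j=\{L^2e^j\le\sup_{i,t}m_i(t)<L^2e^{j+1}\}$ and $\eps_j=L^{-2}e^{-j-1}$. Let $\tau_j$ be the first time at which $\max_im_i=L^2e^j$. Since $m_i(t)\to0$ as $t\to\infty$, the events $\mathcal B_j$ cover $\mathcal B$, and $\tau_j<\infty$ on $\mathcal B_j$. On $\mathcal B_j$ we also have $m^L\ge L\eps_jm$, hence $\frac12m^L\ge\frac14m^L+\eps_jm$ if $L\ge4$. Therefore
\begin{equation}\label{eq:Bj}
\E\big[e^{-\frac1{2\gamma^2}\int m^L}\mathbf 1_{\mathcal B_j}\big]\le\Psi^{\eps_j}\,\E^{\eps_j}\big[e^{-\frac1{4\gamma^2}\int_T^{\tau_j}m^L}\mathbf 1_{\tau_j<\infty}\big].
\end{equation}

Before $\tau_j$ we have $\eps_jU(\mathcal X_t)=\eps_jm(t)\le r$. By \eqref{eq:grad} and \eqref{eq:doob}, under $\PP^{\eps_j}$ the process $y_i=\log(m_i/L)$ then has drift bounded by $C$ and quadratic variation $\gamma^2|e_i|^2\dd t$. Let $\vartheta=c\sqrt L$, where $c$ is so small that $C\vartheta+\frac12|e_i|^2\vartheta^2\le L/4$ for all $i$. Since $m^L\ge L$ when $y_i>0$, It\^o's formula shows that
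\[
\cosh\big(\vartheta\max(y_i(t),0)/\gamma^2\big)\,e^{-\frac1{4\gamma^2}\int_T^tm^L}
\]
is a supermartingale up to time $\tau_j$. It starts from $1$ when $L$ is large. At time $\tau_j$, one of the $y_i$ equals $j+\log L$. So \eqref{eq:Bj} is at most
\[
2r\,\Psi^1\exp\Big(\frac{C(2\log L+j+1)-c\sqrt L\,(j+\log L)}{\gamma^2}\Big).
\]
Summing over $j$ proves the first bound for large $L$.
\end{proof}

\section{The semi-classical limit of Toda theories}\label{sec:limit}

\subsection{Definition of the correlation functions}
Let $X$ be the $\fa$-valued Gaussian free field with covariance $G\otimes\mathrm{Id}$. Let $\varphi=X+c$, where $c$ is sampled from the Lebesgue measure on $\fa$. The law of $\varphi$ under $\dd c\otimes\PP$ does not depend on the way the additive constant in $X$ is fixed. If $\varphi_\eps$ denotes circle averages, the Gaussian multiplicative chaos measures are
\[
\dd M_i=\lim_{\eps\to0}\eps^{\gamma^2|e_i|^2/2}e^{\gamma\ps{e_i,\varphi_\eps}}\dd v_g .
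\]
Let $J$ be the source \eqref{eq:J}. In its Girsanov form, the definition of \eqref{eq:path} reads
\begin{multline}\label{eq:def}
\Big\langle F(\Phi)\prod_kV_{\alpha_k}(z_k)\Big\rangle=e^{-I_J(GJ)}\int_\fa e^{\ps{J(\Sigma),c}}\\
\times\E\Big[F(GJ+\varphi)\exp\Big(-\sum_i\frac{a_i}{2\pi\gamma^2}\int_\Sigma e^{\gamma\ps{e_i,GJ}}\dd M_i\Big)\Big]\dd c .
\end{multline}
It is used under the Seiberg bounds $Q-\alpha_k\in\mathcal C$ and $J(\Sigma)\in\sum_i\R_{>0}e_i$. These hold for small $\gamma$ in both of our theorems.

Let $\psi=GJ+f$ be admissible. Translate $c$ by $\bar f$ and $X$ by $f-\bar f$. By the Cameron--Martin theorem and \eqref{eq:Ishift}, the expression \eqref{eq:def} equals
\begin{equation}\label{eq:shift}
e^{-I_J(\psi)}\int_\fa\E\Big[F(\psi+\varphi)\exp\Big(\int_\Sigma\Big\langle\varphi,J+\frac{\Delta_g\psi}{2\pi}\Big\rangle-\sum_i\frac{a_i}{2\pi\gamma^2}\int_\Sigma e^{\gamma\ps{e_i,\psi}}\dd M_i\Big)\Big]\dd c .
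\end{equation}

\subsection{Convexity and the expansion of the chaos}
A function of a Gaussian field will be called \emph{convex} if it is an $L^2$ limit of convex functions of finitely many Gaussian coordinates.

\begin{lemma}\label{lem:PV}
There is a universal constant $C$ such that every convex $\mathcal V$ satisfies
\[
\E e^{-\mathcal V}\le C\exp\big(-\E\mathcal V+C\Var\mathcal V\big).
\]
\end{lemma}
\begin{proof}
The theorem of Paouris and Valettas~\cite{PV} states that a square-integrable convex function $\mathcal V$ of a standard Gaussian vector satisfies $\PP(\mathcal V<\E\mathcal V-t\sqrt{\Var\mathcal V})\le e^{-ct^2}$ for all $t>1$, with $c>0$ universal. Integrate this bound, and pass to $L^2$ limits by Fatou's lemma.
\end{proof}

Let $Y$ be a real centered Gaussian field with covariance $\mathcal K$ on a surface $\Omega$ with area measure $\dd v$. Let $b$ and $w$ be bounded functions, and denote Wick ordering by colons. For a weight $m$ put
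\begin{align*}
R_\gamma(m)&=\frac1{\gamma^2}\int_\Omega m\,\Big(e^{\gamma b+\gamma^2w/2}:\!e^{\gamma Y}\!:-1-\gamma(Y+b)\Big)\dd v,\\
R_0(m)&=\frac12\int_\Omega m\,[(Y+b)^2]\,\dd v,\qquad\text{where}\quad[(Y+b)^2]=\ :\!Y^2\!:+\,2bY+b^2+w .
\end{align*}
In our applications $w$ is the finite part of $\mathcal K$ on the diagonal in a given metric. The first exponential is then the chaos of $Y+b$ regularized in that metric, and $[(Y+b)^2]$ is the square regularized in the same way. We need two settings.
\begin{itemize}
\item[(a)] $\Omega$ is compact, $|\mathcal K|\le C+C\log_+(1/\dist)$, and $\|m\|$ is the $L^p$ norm for some $p>1$.
\item[(b)] $\Omega$ is a flat half-cylinder, $|\mathcal K|\le Ce^{-\dist}+C\log_+(1/\dist)$, and $\|m\|$ is the $L^2$ norm.
\end{itemize}

\begin{lemma}\label{lem:chaos}
In both settings, for small $\gamma\ge0$,
\[
|\E R_\gamma(m)|\le C\|m\|_{L^1},\qquad\Var R_\gamma(m)\le C\|m\|^2 .
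\]
If these norms are finite, then $R_\gamma(m)\to R_0(m)$ in $L^2$ as $\gamma\to0$. If moreover $m\ge0$, then $R_\gamma(m)$ is convex.
\end{lemma}
\begin{proof}
Put $\beta=\gamma b+\gamma^2w/2$. The integrand of $R_\gamma(m)$ is $m$ times
\[
e^{\beta}\,\frac{:\!e^{\gamma Y}\!:-1-\gamma Y}{\gamma^2}+\frac{e^\beta-1}\gamma\,Y+\frac{e^\beta-1-\gamma b}{\gamma^2}.
\]
The three deterministic coefficients converge uniformly to $1$, $b$ and $\frac12(b^2+w)$. The first fraction has covariance $\gamma^{-4}(e^{\gamma^2\mathcal K}-1-\gamma^2\mathcal K)$. Its difference with $\frac12:\!Y^2\!:$ has the same covariance minus $\frac12\mathcal K^2$, which tends to $0$ off the diagonal.

For $\gamma\le\gamma_0$ all the covariances involved are bounded by $|\mathcal K|+\mathcal K^2e^{\gamma_0^2|\mathcal K|}$. If $\gamma_0$ is small, this kernel belongs to $L^{p/(p-1)}(\Omega^2)$ in setting (a), and it is a bounded operator on $L^2$ in setting (b) by Schur's test. The estimates follow, and so does the limit, by dominated convergence.

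Finally, suppose that $m\ge0$. The conditional expectation of $R_\gamma(m)$ given finitely many coordinates is an affine function plus a positive mixture of exponentials (of squares, if $\gamma=0$) of linear forms. This proves convexity.
\end{proof}

We shall meet exponents $\mathcal V_0(X+c)$ that are positive combinations of regularized and ordinary squares, with positive definite quadratic part $\mathcal Q(c)$ in the variable $c$. Completing the square gives
\begin{equation}\label{eq:square}
\int\E\,e^{-\mathcal V_0(X+c)}\dd c=\Big(\int e^{-\mathcal Q(c)}\dd c\Big)\,\E\exp\Big(-\min_c\mathcal V_0(X+c)\Big).
\end{equation}
Partial minimization preserves convexity, so this is finite by Lemma~\ref{lem:PV}. Diagonalizing the quadratic form shows that the normalized measure is centered Gaussian. Its squared Cameron--Martin norm is $\frac1{2\pi}\int|\nabla f|^2$ plus twice the quadratic form underlying $\mathcal V_0$.

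\subsection{Conical insertions}
\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We apply \eqref{eq:shift} with $\psi=u/\gamma$. By \eqref{eq:I} and \eqref{eq:toda},
\begin{align*}
I_J(u/\gamma)&=\frac{I_{J_0}(u)}{\gamma^2}+\frac1{2\pi}\int K_g\ps{\rho,u}\dd v_g,\\
J+\frac{\Delta_gu}{2\pi\gamma}&=\frac1{2\pi}\Big(\frac1\gamma\sum_ia_ie_ie^{\ps{e_i,u}}-\gamma K_g\rho\Big)\dd v_g .
\end{align*}
So the correlation function is the exponential prefactor of the theorem times $\int\E[F(\varphi)e^{-\mathcal V_\gamma}]\dd c$, where
\[
\mathcal V_\gamma=\frac1{2\pi}\sum_iR^i_\gamma\big(a_ie^{\ps{e_i,u}}\big)+\frac\gamma{2\pi}\int K_g\ps{\rho,\varphi}\dd v_g .
\]
Here $R_\gamma^i$ is built from $Y=\ps{e_i,X}$, $b=\ps{e_i,c}$ and $w=|e_i|^2W$.

Fix $c$. By Lemma~\ref{lem:chaos}(a), $\mathcal V_\gamma$ is convex and tends to $\mathcal V_0$ in $L^2$. By Lemma~\ref{lem:PV}, $e^{-\mathcal V_\gamma}$ is bounded in $L^2$, so it tends to $e^{-\mathcal V_0}$ in $L^1$. The functions $c\mapsto\E e^{-\mathcal V_\gamma}$ are log-concave, and by \eqref{eq:square} their limit has finite integral
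\begin{equation}\label{eq:Zu}
\mathcal Z_u=\int_\fa\E\exp\Big(-\frac1{4\pi}\sum_ia_i\int_\Sigma e^{\ps{e_i,u}}\,[\ps{e_i,\varphi}^2]\,\dd v_g\Big)\dd c .
\end{equation}
Lemma~\ref{lem:logconcave} allows us to pass to the limit in the integral over $c$. The discussion following \eqref{eq:square} identifies the limit law as that of $\Theta_u$.
\end{proof}

\subsection{Parabolic insertions}

\subsubsection{Decomposition of the field}
We use the notation of Subsection~\ref{subsec:cusps}. For the Dirichlet form, the functions of $t$ supported in the cusps are orthogonal to the functions whose circle averages are constant in each cusp. Let $x_k$ be the average of $\varphi$ over $\partial C_k$ and $\mathbf x=(x_1,\dots,x_n)$. Splitting off these averages as well, we get
\begin{equation}\label{eq:decomp}
\varphi=Y+b_{\mathbf x}+\sum_kB^k_{t-T}\mathbf 1_{C_k},
\end{equation}
where $\mathbf x$, $Y$ and the $B^k$ are independent and have the following properties.
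\begin{itemize}
\item The vector $\mathbf x$ has a log-concave density $p(\mathbf x)$, which is Gaussian in the differences $x_k-x_1$ and invariant under common translations.
\item The $B^k$ are standard Brownian motions in $\fa$.
\item The function $b_{\mathbf x}$ is Lipschitz on $\Sigma$ and linear in $\mathbf x$. Its circle averages in $C_k$ equal $x_k$.
\item The field $Y$ is centered Gaussian, and its circle averages vanish in every cusp.
\end{itemize}
We let $\varphi^\perp$ be equal to $\varphi$ on $\Sigma_T$ and to $Y+b_{\mathbf x}-x_k$ on $C_k$.

On $\Sigma_T$ the covariance of $Y$ is as in setting (a). On $C_k\times C_k$ it is obtained from $-\log|\zeta-\zeta'|$ plus a Lipschitz function by removing the circle averages in both variables. It therefore equals
\[
\log\frac{\max(|\zeta|,|\zeta'|)}{|\zeta-\zeta'|}+O\big(\min(|\zeta|,|\zeta'|)\big),
\]
which is as in setting (b). The finite part of this covariance in the metric $\hat g$ is bounded on $\Sigma^\circ$. From now on, exponentials and squares of $\varphi^\perp$ are regularized in $\hat g$.

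\subsubsection{Reduction to a Gaussian integral}
For a real-valued field decomposed as in \eqref{eq:decomp}, and for $s>1$, define
\begin{equation}\label{eq:D}
D(s)=\int_\R\E\exp\Big(-\frac{s(s-1)}{4\pi}\int_{\Sigma^\circ}[(\varphi^\perp)^2]\,\dd v_h-\frac{s-1}{2T}\sum_kx_k^2\Big)\dd c .
\end{equation}
This is finite by Lemma~\ref{lem:chaos} and \eqref{eq:square}. Under the corresponding probability measure, let $\xi^k$ solve $\dd\xi_t=\dd B^k_{t-T}-(s-1)\xi_t\,\dd t/t$ with $\xi^k_T=x_k$, and put
\[
\Theta_s=\varphi^\perp+\sum_k\xi^k_t\mathbf 1_{C_k}.
\]

\begin{proposition}\label{prop:reduction}
In the setting of Theorem~\ref{thm:cusp}, and with the same uniformity,
\[
\Big\langle\prod_kV_{Q-\gamma\lambda_k}(z_k)\Big\rangle\sim e^{-|Q|^2S-\frac{\kappa|\chi|}{2\gamma^2}}\prod_k\Big(\mathsf c(\lambda_k)\gamma^{N-4\ps{\lambda_k,\rv}}\,T^{\frac N2}e^{\frac{\tr M}{2T}}\Big)\prod_jD(d_j).
\]
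In an orthonormal eigenbasis of $M$, the coordinates of $\Phi-\frac2\gamma\sigma\rv$ converge in law to independent copies of $\Theta_{d_1},\dots,\Theta_{d_r}$.
\end{proposition}
\begin{proof}
It is enough to argue along a sequence $\gamma\to0$, allowing the bounded vectors $\lambda_k$ to depend on $\gamma$.

\emph{An exact formula.} We apply \eqref{eq:shift} with the function $\psi$ of Lemma~\ref{lem:cuspaction}. Since $\gamma\ps{e_i,Q}=2+\frac12\gamma^2|e_i|^2$, the measure $e^{\gamma\ps{e_i,Q}\hat\sigma}\dd M_i$ is the chaos regularized in $\hat g$.

Let $\xi^k$ and $m_i^k$ be given by \eqref{eq:m} with $(x,B,\lambda)=(x_k,B^k,\lambda_k)$. Let $R^{i,0}_\gamma$ and $R^{i,k}_\gamma$ be the functionals of Lemma~\ref{lem:chaos} for the field $\ps{e_i,\varphi^\perp}$ on $(\Sigma_T,\dd v_h)$ and on $(C_k,\dd t\,\dd\theta)$. As $\varphi^\perp$ has zero circle averages in $C_k$,
\begin{equation}\label{eq:cusppot}
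\frac{a_i}{2\pi\gamma^2}\int_{C_k}e^{\gamma\ps{e_i,\psi}}\dd M_i=\frac1{\gamma^2}\int m_i^k+\frac1{2\pi}R_\gamma^{i,k}(m^k_i).
\end{equation}
On the core, the part $\frac2\gamma\rv$ of $Q$ in \eqref{eq:newsource} cancels the linear term of the potential. Set
\[
\mathcal U_\gamma=\frac1{2\pi}\sum_i\Big(R^{i,0}_\gamma(a_i)+\sum_kR^{i,k}_\gamma(m_i^k)\Big)-\frac\gamma{2\pi}\int_{\Sigma_T}\ps{\rho,\varphi}\dd v_h .
\]
Let $\widehat\E$ be the expectation, at fixed $\mathbf x$, under which each $B^k$ has the law $\PP^1$ of Section~\ref{sec:zero} and $Y$ keeps its law. Then the correlation function with the observable $F$ equals
\begin{equation}\label{eq:exact}
e^{-I_J(\psi)-\frac\kappa{2\gamma^2}(|\chi|-\frac nT)}\int_{\fa^n}\prod_k\Big(e^{\ps{\frac QT-\gamma\lambda_k,x_k}}\Psi_{\lambda_k}\big(q(\gamma^2T)+\gamma x_k\big)\Big)\,\widehat\E\big[Fe^{-\mathcal U_\gamma}\big]\,p(\mathbf x)\dd\mathbf x .
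\end{equation}
By Proposition~\ref{prop:wave} with $s=\gamma^2T$ and $\eta=x_k/\sqrt T$, the $k$-th factor of the product is equivalent, at fixed $x_k$, to
\begin{equation}\label{eq:leg}
\mathcal N_k\,e^{-\frac1{2T}\ps{x_k,Ax_k}},\qquad\text{where}\quad\mathcal N_k=\mathsf c(\lambda_k)\,(\gamma^2T)^{\frac N2-2\ps{\lambda_k,\rv}}\,e^{-\frac\kappa{\gamma^2T}} .
\end{equation}

\emph{The limit at fixed $\mathbf x$.} We claim that
\begin{equation}\label{eq:claim}
\widehat\E\big|e^{-\mathcal U_\gamma}-e^{-\mathcal U_0}\big|\to0,\qquad\text{where}\quad\mathcal U_0=\frac1{4\pi}\sum_ia_i\int_{\Sigma^\circ}[\ps{e_i,\varphi^\perp}^2]\,\dd v_h .
\end{equation}
Let $\mathcal G$ be the event that $m_i^k(t)<L^2$ for all $i,k,t$, where $L$ is a large constant.

We first treat $\mathcal G^c$. The right side of \eqref{eq:cusppot} is the integral of $m^k_i$ against a positive measure. It therefore decreases when $m_i^k$ is replaced by $\min(m_i^k,L)$. Lemmas~\ref{lem:PV} and~\ref{lem:chaos}, applied to $Y$ with the $B^k$ fixed, then give
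\[
\E_Y\exp\Big(-\mathcal U_\gamma-\frac1{\gamma^2}\sum_{i,k}\int m_i^k\Big)\le C\exp\Big(-\Big(\frac1{\gamma^2}-C_L\Big)\sum_{i,k}\int\min(m_i^k,L)\Big).
\]
For small $\gamma$ we have $\gamma^{-2}-C_L\ge\frac12\gamma^{-2}$. Use the first bound of Lemma~\ref{lem:cap} in a cusp where the level $L^2$ is reached, and the second bound in the other cusps. We obtain
\[
\widehat\E\big[e^{-\mathcal U_\gamma}\mathbf 1_{\mathcal G^c}\big]\le C\exp\big((Cn\log L-\sqrt L)/\gamma^2\big).
\]
We fix $L$ so that this tends to $0$. Lemma~\ref{lem:cap} also gives $\widehat\PP(\mathcal G^c)\to0$, and $e^{-\mathcal U_0}$ is integrable and independent of $\mathcal G$. So $\mathcal G^c$ does not contribute to \eqref{eq:claim}.

On $\mathcal G$, Lemmas~\ref{lem:PV} and~\ref{lem:chaos} give $\E_Ye^{-2\mathcal U_\gamma}\le C\exp(C_L\sum_{i,k}\int m_i^k)$. By Lemma~\ref{lem:process}, $e^{-\mathcal U_\gamma}\mathbf 1_{\mathcal G}$ is thus bounded in $L^2(\widehat\PP)$. By the same lemma, $m_i^k\to a_it^{-2}$ in probability in $L^1(\dd t)$, and on $\mathcal G$ also in $L^2(\dd t)$. Since $R_\gamma(m)$ is linear in $m$, Lemma~\ref{lem:chaos} shows that $\mathcal U_\gamma-\mathcal U_0\to0$ in probability. This proves \eqref{eq:claim}.

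\emph{Integration over $\mathbf x$.} For $F=1$, the integrand of \eqref{eq:exact} is log-concave in $\mathbf x$. Indeed, the exponent in \eqref{eq:shift} is a concave function of $(\mathbf x,Y,B^1,\dots,B^n)$. So Pr\'ekopa's theorem applies after truncating the cusps and keeping finitely many Gaussian coordinates, and we pass to the limit by dominated convergence.

By \eqref{eq:leg} and \eqref{eq:claim}, this integrand divided by $\prod_k\mathcal N_k$ converges pointwise to
\[
p(\mathbf x)\,e^{-\frac1{2T}\sum_k\ps{x_k,Ax_k}}\,\E_Ye^{-\mathcal U_0}.
\]
This function factorizes in an eigenbasis of $M$, and by Lemma~\ref{lem:mass} its integral is $\prod_jD(d_j)$. By Lemma~\ref{lem:logconcave} the integrals converge. Insert \eqref{eq:cuspI}, \eqref{eq:Qsq} and the value of $\mathcal N_k$ in \eqref{eq:exact}. The terms in $\kappa/(\gamma^2T)$ and the powers $T^{2\ps{\lambda_k,\rv}}$ cancel, which leaves the stated equivalent.

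Finally,
\[
\psi+\varphi-\tfrac2\gamma\sigma\rv=\varphi^\perp+\sum_k\xi_t^k\mathbf 1_{C_k}+\gamma\hat\sigma\rho .
\]
Under $\widehat\PP$ the $\xi^k$ are independent of $Y$ and converge to solutions of \eqref{eq:OU}. Together with \eqref{eq:claim} and the domination in $\mathbf x$, this gives the limit of \eqref{eq:exact} when $F$ is a bounded continuous function of finitely many pairings of this field with test functions. The convergence in law follows.
\end{proof}

\section{The one-loop term and the Selberg zeta function}\label{sec:zeta}
It remains to identify the field $\Theta_s$ and to compute $D(s)$.

\subsection{The limiting field}
\begin{lemma}\label{lem:massive}
The field $\Theta_s$ has covariance $G_s=2\pi(-\Delta_h+s(s-1))^{-1}$.
\end{lemma}
\begin{proof}
Write a function on $\Sigma^\circ$ as $f=f^\perp+\sum_k\xi^k(t)\mathbf 1_{C_k}$, where $\xi^k$ is its circle average in $C_k$. By the discussion following \eqref{eq:square}, the squared Cameron--Martin norm of $\Theta_s$ is
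\begin{multline*}
\frac1{2\pi}\int\big(|\nabla f^\perp|_h^2+s(s-1)(f^\perp)^2\big)\dd v_h\\
+\sum_k\Big(\frac{s-1}T\xi^k(T)^2+\int_T^\infty\Big(\dot\xi^k+\frac{s-1}t\xi^k\Big)^2\dd t\Big),
\end{multline*}
where the gradient is taken separately on the core and on the cusps. By Hardy's inequality and an integration by parts, the $k$-th summand equals $\int_T^\infty\big((\dot\xi^k)^2+s(s-1)(\xi^k)^2t^{-2}\big)\dd t$. The total is therefore $\frac1{2\pi}\int(|\nabla f|_h^2+s(s-1)f^2)\dd v_h$, on the space $H^1(\Sigma^\circ,h)$.
\end{proof}

\subsection{Evaluation of the Gaussian integral}
\begin{proposition}\label{prop:D}
For $s>1$,
\begin{multline*}
D(s)^2=\frac{2\pi Z'(1)}{|\chi|\,Z(s)}\exp\Big(|\chi|\int_1^s(2y-1)\Big(\frac{\Gamma'(y)}{\Gamma(y)}+\gamma_E-\log2\Big)\dd y\Big)\\
\times\Big(\Big(\frac{4\pi}T\Big)^{s-1}e^{-\frac{s(s-1)}T}\,\frac{\Gamma(s-\frac12)}{\sqrt\pi}\Big)^n .
\end{multline*}
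\end{proposition}
\begin{proof}
\emph{The limit $s\to1$.} In \eqref{eq:D}, the quadratic part in $c$ is
\[
\mathcal Q(c)=(s-1)\Big(\frac s2\Big(|\chi|-\frac nT\Big)+\frac n{2T}\Big)c^2 .
\]
The minimum in \eqref{eq:square} is $s-1$ times a convex variable that stays bounded in $L^2$. By Lemma~\ref{lem:PV}, the expectation in \eqref{eq:square} tends to $1$. Hence
\begin{equation}\label{eq:s1}
D(s)^2\sim\frac{2\pi}{|\chi|(s-1)}\qquad\text{as }s\downarrow1 .
\end{equation}

\emph{The logarithmic derivative.} Let $P(z)=\lim_{z'\to z}\big(G_s(z,z')+\log\dist_h(z,z')\big)$, and let $v_k(t)$ be the variance of $\xi^k_t$. It solves $\dot v_k=1-2(s-1)v_k/t$, so $v_k(t)=\frac t{2s-1}+c_kt^{2-2s}$ for some constant $c_k$.

By Lemma~\ref{lem:massive}, under the probability measure defined by \eqref{eq:D}, the mean of $[(\varphi^\perp)^2]$ is $P$ on the core. In $C_k$ it has the same circle averages as $P+\log(t/T)-v_k(t)$, where the logarithm comes from the change of metric from $h$ to $\hat g$. Let $\Sigma_R$ be the surface truncated at $t=R$. Differentiating \eqref{eq:D} gives
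\begin{multline*}
-2\frac{D'(s)}{D(s)}=\lim_{R\to\infty}(2s-1)\Big(\frac1{2\pi}\int_{\Sigma_R}P\,\dd v_h+\sum_k\int_T^R\Big(\log\frac tT-v_k(t)\Big)\frac{\dd t}{t^2}\Big)\\
+\sum_k\frac{v_k(T)}T .
\end{multline*}
The constants $c_k$ cancel, and we are left with
\begin{equation}\label{eq:logder}
-2\frac{D'(s)}{D(s)}=\lim_{R\to\infty}\Big(\frac{2s-1}{2\pi}\int_{\Sigma_R}P\,\dd v_h-n\log\frac RT\Big)+\frac{n(2s-1)}T+\frac n{2s-1}.
\end{equation}

\emph{The sum over the group.} We evaluate the integral as on the geometric side of Selberg's trace formula, see \cite[Chapters 1, 5 and 10]{Iw}. Write $\Sigma^\circ=\Pi\backslash\mathbb H$, where $\Pi$ is a torsion-free Fuchsian group. For $s>1$,
\[
G_s(z,z')=\sum_{\delta\in\Pi}g_s\Big(\sinh^2\frac{\dist(z,\delta z')}2\Big),\qquad g_s(x)=\frac12\int_0^1\frac{(y(1-y))^{s-1}}{(y+x)^s}\dd y .
\]
We compute the contribution of each type of element to $\frac{2s-1}{2\pi}\int_{\Sigma_R}P\,\dd v_h$.

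As $x\to0$ we have $g_s(x)=-\frac12\log x-\frac{\Gamma'}\Gamma(s)-\gamma_E+o(1)$. So the identity contributes
\[
-|\chi|(2s-1)\Big(\frac{\Gamma'}\Gamma(s)+\gamma_E-\log2\Big)+o(1).
\]

The $j$-th power of a primitive hyperbolic conjugacy class of length $\ell$ contributes $\ell e^{-sj\ell}/(1-e^{-j\ell})$ in the limit $R\to\infty$. This is Selberg's orbital integral for the resolvent. These terms are positive and add up to $Z'(s)/Z(s)$.

The parabolic elements attached to a given cusp add up to the periodization over $\Pi$ of the function $\sum_{j\ne0}g_s(\pi^2j^2/t^2)$, which is $O(t^{2s})$ as $t\to0$. Unfold the integral to $\{t<R\}$. The error comes from lifts of $\Sigma^\circ\setminus\Sigma_R$ lying in $\{t\le2\pi\}$, and it tends to $0$ by dominated convergence. With $y=\pi|j|/t$, each cusp thus contributes
\[
\frac{2(2s-1)}\pi\int_0^\infty g_s(y^2)\sum_{1\le j\le Ry/\pi}\frac1j\,\dd y+o(1).
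\]
Up to a further $o(1)$, we may replace the harmonic sum by $\log(Ry/\pi)+\gamma_E$. Two Beta integrals give
\[
\int_0^\infty g_s(y^2)y^{a-1}\dd y=\frac{\Gamma(a/2)^2\,\Gamma(s-a/2)}{4\,\Gamma(s+a/2)} .
\]
Using this formula and its derivative at $a=1$, we find that each cusp contributes
\[
\log\frac R{4\pi}-\frac{\Gamma'}\Gamma\Big(s-\frac12\Big)-\frac1{2s-1}+o(1).
\]

Inserting the three contributions in \eqref{eq:logder} yields
\begin{multline*}
-2\frac{D'}{D}(s)=\frac{Z'}Z(s)-|\chi|(2s-1)\Big(\frac{\Gamma'}\Gamma(s)+\gamma_E-\log2\Big)\\
+n\Big(\log\frac T{4\pi}-\frac{\Gamma'}\Gamma\Big(s-\frac12\Big)+\frac{2s-1}T\Big).
\end{multline*}
We integrate this identity. The constant is fixed by \eqref{eq:s1} and by $Z(s)\sim Z'(1)(s-1)$.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Insert Proposition~\ref{prop:D} in Proposition~\ref{prop:reduction}. Since $\sum_j(d_j-1)=N$ and $\sum_jd_j(d_j-1)=\tr M$, the auxiliary height $T$ disappears and we obtain \eqref{eq:main}. The statement on fluctuations follows from Lemma~\ref{lem:massive}.
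\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:liouville}]
In Liouville theory $U(x)=2e^x$, $\kappa=4$, $N=1$ and $d_1=2$. The function $\Psi_\lambda$ is bounded and tends to $1$ at $-\infty$. By \eqref{eq:schr},
\[
k_\lambda(x)=\frac{2^{1+2\lambda}}{\Gamma(2\lambda)}K_{2\lambda}\big(4e^{x/2}\big),
\]
where $K_{2\lambda}$ is the modified Bessel function. From $K_{2\lambda}(y)\sim\sqrt{\pi/(2y)}\,e^{-y}$ and $\int_1^2\log\Gamma=\frac12\log2\pi-1$ we get
\[
\mathsf c(\lambda)=\sqrt{\frac\pi2}\,\frac{4^\lambda}{\Gamma(2\lambda)},\qquad\mathsf a=\frac{e^{1+\gamma_E}}{\sqrt{8\pi}},\qquad\mathsf b=\sqrt{2\pi}.
\]
At fixed $\gamma$, the ratio $\mathsf b\,\mathsf c(\lambda)\gamma^{1-4\lambda}/(\gamma\lambda)$ tends to $2\pi$ as $\lambda\downarrow0$. The corollary now follows from the uniformity in Theorem~\ref{thm:cusp}.
\end{proof}

\begin{remark}
We record a consistency check, which is not used above. For the thrice-punctured sphere, \eqref{eq:main} can be compared with the $\gamma\to0$ expansion of the DOZZ formula~\cite{KRV}. The factors $4^{\lambda_k}\gamma^{1-4\lambda_k}/\Gamma(2\lambda_k)$ and $e^{\gamma_E}$ appear on both sides. Matching the remaining constants gives $Z(2)/Z'(1)=2^{16/3}\pi^2e^{48\zeta'(-1)}\approx0.1417$, where $\zeta$ is Riemann's zeta function. With the value $Z'(1)\approx7.003$ from \cite{Fr}, this means $Z(2)\approx0.992$, in agreement with the first factors of the product defining $Z$.
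\end{remark}

\begin{thebibliography}{99}
\bibitem{BO} F.~Baudoin and N.~O'Connell, Exponential functionals of Brownian motion and class-one Whittaker functions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011).
\bibitem{Ce} B.~Cercl\'e, Around the semi-classical limit of boundary Liouville conformal field theory, arXiv preprint (2025).
\bibitem{CH} B.~Cercl\'e and N.~Huguenin, Boundary Toda conformal field theory from the path integral, arXiv preprint (2024).
\bibitem{CRV} B.~Cercl\'e, R.~Rhodes and V.~Vargas, Probabilistic construction of Toda conformal field theories, \emph{Ann. H. Lebesgue} 6 (2023).
\bibitem{DKRV} F.~David, A.~Kupiainen, R.~Rhodes and V.~Vargas, Liouville quantum gravity on the Riemann sphere, \emph{Comm. Math. Phys.} 342 (2016).
\bibitem{DKRV2} F.~David, A.~Kupiainen, R.~Rhodes and V.~Vargas, Renormalizability of Liouville quantum field theory at the Seiberg bound, \emph{Electron. J. Probab.} 22 (2017).
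\bibitem{DE} J.~Distler and B.~Elshimy, Semiclassical reconstruction of the Toda pole lattice via analytic continuation of the probabilistic approach, arXiv:2609.22717.
\bibitem{FT} Y.~Fan and Z.~Tu, The semiclassical limit of unit-area quantum disks, arXiv:2610.02436.
\bibitem{FL} V.~A.~Fateev and A.~V.~Litvinov, Correlation functions in conformal Toda field theory I, \emph{J. High Energy Phys.} 11 (2007), 002.
\bibitem{Fr} G.~Freixas i Montplet, An arithmetic Riemann--Roch theorem for pointed stable curves, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).
\bibitem{GRV} C.~Guillarmou, R.~Rhodes and V.~Vargas, Polyakov's formulation of $2d$ bosonic string theory, \emph{Publ. Math. IH\'ES} 130 (2019).
\bibitem{Iw} H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., American Mathematical Society, 2002.
\bibitem{Ko} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, \emph{Amer. J. Math.} 81 (1959).
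\bibitem{KRV} A.~Kupiainen, R.~Rhodes and V.~Vargas, Integrability of Liouville theory: proof of the DOZZ formula, \emph{Ann. of Math.} 191 (2020).
\bibitem{LRV} H.~Lacoin, R.~Rhodes and V.~Vargas, The semiclassical limit of Liouville conformal field theory, \emph{Ann. Fac. Sci. Toulouse Math.} 31 (2022).
\bibitem{PV} G.~Paouris and P.~Valettas, A Gaussian small deviation inequality for convex functions, \emph{Ann. Probab.} 46 (2018).
\bibitem{Pr} A.~Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973).
\bibitem{Ro} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.
\bibitem{Ta} L.~A.~Takhtajan, Topics in quantum geometry of Riemann surfaces: two-dimensional quantum gravity, arXiv:hep-th/9409088.
\bibitem{TT} L.~A.~Takhtajan and L.-P.~Teo, Quantum Liouville theory in the background field formalism I. Compact Riemann surfaces, \emph{Comm. Math. Phys.} 268 (2006).
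\bibitem{ZT} P.~G.~Zograf and L.~A.~Takhtajan, On Liouville's equation, accessory parameters, and the geometry of Teichm\"uller space for Riemann surfaces of genus $0$, \emph{Math. USSR-Sb.} 60 (1988).
\end{thebibliography}

\end{document}
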